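\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Negative Cartan determinants over a local ring of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defined}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{thm}{Theorem}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\RHom{\mathrm{RHom}}
\def\Perf{\mathrm{Perf}}
\def\St{\mathrm{St}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\mf{\mathfrak}
\def\lra{\longrightarrow}

\begin{document}

\begin{abstract}
We construct smooth finite algebras with negative Cartan determinant over a local domain of dimension one. The Cartan determinant conjecture therefore does not extend from fields to local base rings. The conjecture over a field is not decided here.
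\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Lambda$ be a finite-dimensional algebra over a field $k$, with simple modules $L_i$ and projective covers $P_i$. Eilenberg \cite{Ei} showed that the Cartan matrix $C_\Lambda=([P_j:L_i])$ has determinant $\pm1$ when the global dimension of $\Lambda$ is finite. The Cartan determinant conjecture \cite{Za} predicts that the sign is positive.

The same question can be asked over any commutative noetherian local ring $R$, with residue field $k$. Call an $R$-algebra $\Lambda$ \emph{finite} if it is a free $R$-module of finite rank, and \emph{smooth} if it has finite projective dimension over $\Lambda^e=\Lambda\otimes_R\Lambda^{op}$. For finite $\Lambda$ the group $K_0(\Lambda)$ embeds in $K_0(\Lambda/\mathrm{rad}\,\Lambda)$, so it is free of finite rank. Let $\delta(\Lambda)$ be the determinant of the bilinear form
$$ \chi([P],[Q])=\mathrm{rank}_R\,\Hom_\Lambda(P,Q) $$
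on $K_0(\Lambda)$. When $R=k$,
$$ \delta(\Lambda)=\det C_\Lambda\cdot\prod_i\dim_k\End_\Lambda(L_i), $$
and the conjecture says that $\delta(\Lambda)>0$. When $R$ is artinian, or more generally henselian, projective modules lift and $\delta(\Lambda)=\delta(\Lambda\otimes_Rk)$. So dimension one is the first case in which the question is not a restatement of the conjecture. We answer it in that case.

\begin{thm}
Let $k$ be any field, and let $R$ be the local domain of rational functions on $\mathbb P^1_k$ which are regular at $0$, $1$ and $\infty$ and take the same value at these three points. There exists a smooth finite $R$-algebra $\Lambda$ with $\delta(\Lambda)<0$.
\end{thm}

The ring $R$ may also be taken to be a localization of an order in a cubic number field. Both statements are cases of Theorem~\ref{main}, which realizes a large class of matrices with prescribed symmetry.

This falls short of a counterexample to the conjecture itself: both fibres of our algebra have Cartan determinant $1$. It does bear on the case of non-split algebras. Over a perfect field, the conjecture concerns the restriction of $\chi$ to the classes fixed by the Galois group. In our example that group is replaced by the monodromy group of a singular curve, and the restriction of $\chi$ to the fixed classes has negative determinant. Hence a proof for non-split algebras must use a property of fields that local domains lack.

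\subsection{Other work on Cartan determinants}
The conjecture is known for algebras of global dimension two \cite{Za}, for positively graded algebras \cite{Wi}, for rings with radical cube zero \cite{FZ}, for left serial rings \cite{BFVZ}, and for quasi-hereditary rings \cite{BF}. Enomoto \cite{En} recently proved it for representation-finite algebras over an algebraically closed field, and Chen and Guo \cite{CG} extended this to representation-finite Artin algebras.

Liu, Shen and Zhang \cite{LSZ} ask whether the determinant of the Euler form is positive for smooth proper dg categories over an algebraically closed field, and prove this for many projective varieties. We know of no earlier treatment of the question over a local base ring.

The closest work to ours is that of Orlov \cite{Or}. He uses twisted tensor products to realize every matrix in $\SL_n(\Z)$ by a smooth finite-dimensional dg algebra. The algebras $A(w)$ of Section~\ref{words} are of his type. We add that the Steinberg relations are realized by one-parameter deformations of these algebras, and we use the deformations to produce monodromy. We also use silting mutation \cite{AI}, and Milnor's patching theorem and his computation of $K_2(\Z)$ \cite{Mi}.

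\subsection{Outline}
Section~\ref{steinberg} gives a criterion for an element of the Steinberg group to be fixed by a permutation of the indices. In Section~\ref{dg} we show that a negative dg algebra over $R$ can be traded for an ordinary algebra with the same determinant. Section~\ref{words} attaches dg algebras to words in elementary matrices and connects them by deformations. In Section~\ref{maintheorem} the deformations are glued into an algebra over $R$.

\section{The Steinberg group and permutations}
\label{steinberg}

Fix $n\geq3$. The Steinberg group $\St_n(\Z)$ has generators $x_{ij}$, for $1\le i\ne j\le n$, and relations
\begin{equation}
\label{st}
x_{ij}x_{pq}=x_{pq}x_{ij}\quad(j\ne p,\ i\ne q),\qquad
x_{ij}x_{jl}=x_{il}x_{jl}x_{ij}\quad(i,j,l\text{ distinct}).
\end{equation}
It maps onto $\SL_n(\Z)$ by $x_{ij}\mapsto1+E_{ij}$. Let $\widetilde{\SL}_n(\R)$ be the universal cover of $\SL_n(\R)$, which has two sheets. The following is due to Milnor \cite[Theorem 10.1 and Section 7]{Mi}.

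\begin{prop}
\label{milnor}
Sending $x_{ij}$ to the homotopy class of the path $1+uE_{ij}$, $0\le u\le1$, defines an injective homomorphism $\St_n(\Z)\to\widetilde{\SL}_n(\R)$.
\end{prop}

A permutation $g\in S_n$ acts on $\St_n(\Z)$ by $g\cdot x_{ij}=x_{gi,gj}$. We also write $g$ for its permutation matrix.

\begin{prop}
\label{fixed}
Suppose that $C\in\SL_n(\Z)$ commutes with $g\in S_n$ and has determinant $1$ on the fixed lattice $(\Z^n)^g$. Then $g$ fixes every lift of $C$ to $\St_n(\Z)$.
\end{prop}

\begin{proof}
Let $V_\pm\subset\R^n$ be the eigenspaces of $g$ for $\pm1$. The centralizer of $g$ in $\GL_n(\R)$ is the product of $\GL(V_+)$, $\GL(V_-)$ and some complex general linear groups. The complex factors are connected, so their real determinants are positive. Since $\det C$ and $\det(C|V_+)$ are positive, so is $\det(C|V_-)$. Thus there is a path from $1$ to $C$ in the centralizer, and after rescaling by positive numbers it lies in $\SL_n(\R)$.

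Conjugation by $g$ lifts to an automorphism of $\widetilde{\SL}_n(\R)$. This automorphism fixes the lift of $C$ given by our path, and so it fixes the other lift too. It restricts to the action of $g$ on the generators $x_{ij}$. Now apply Proposition~\ref{milnor}.
\end{proof}

\section{Negative dg algebras over a local ring}
\label{dg}

\subsection{The Euler form}
In this section $R$ is a commutative noetherian local ring with residue field $k$. Differentials have degree $1$ and modules are right modules. Dg $R$-algebras are considered up to quasi-isomorphism, and we pass to a flat model when necessary. Put $A_k=A\otimes^L_Rk$.

A dg $R$-algebra $A$ is \emph{proper} if it is a perfect complex of $R$-modules. It is then quasi-isomorphic to a minimal complex of finite free $R$-modules, whose rank in degree $i$ is $\dim_kH^i(A_k)$. We say that $A$ is \emph{negative of amplitude at most $m$} if $H^i(A_k)=0$ for $i\notin[-m,0]$. A dg $k$-algebra is \emph{smooth} if it is perfect as a bimodule over itself.

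Let $K_0(A)$ be the Grothendieck group of the category $\Perf(A)$ of perfect dg modules. For proper $A$ it carries the Euler form
$$ \chi(M,N)=\sum_i(-1)^i\dim_kH^i\big(\RHom_A(M,N)\otimes^L_Rk\big). $$
If $K_0(A)$ is free of finite rank, let $\delta(A)$ be the determinant of $\chi$. For a finite algebra in degree zero this is the number defined in the introduction.

We use two standard facts.
\begin{enumerate}
\item If $H^i(A)=0$ for $i>0$, then $K_0(A)\cong K_0(H^0(A))$, with a direct summand $P$ of $A^{\oplus r}$ corresponding to $H^0(P)$ \cite[Theorem 5.3.1]{Bo}.
\item Smoothness over $k$ is invariant under dg Morita equivalence. A triangular matrix dg algebra is smooth if its two diagonal entries are smooth and its off-diagonal bimodule is perfect \cite[Section 3]{LS}.
\end{enumerate}

\subsection{Lowering the amplitude}
The next proposition adjoins one exceptional object and then performs a silting mutation.

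\begin{prop}
\label{lower}
Let $A$ be a proper negative dg $R$-algebra of amplitude at most $m$, where $m\ge1$. Suppose that $A_k$ is smooth and that $K_0(A)$ is free of finite rank. Then there is a proper negative dg $R$-algebra $A'$ of amplitude at most $m-1$ such that $A'_k$ is smooth, $K_0(A')\cong K_0(A)\oplus\Z$, and $\delta(A')=\delta(A)$.
\end{prop}

\begin{proof}
Let $U$ be $A$ regarded as a right module. Let $\Gamma$ be the triangular matrix dg algebra whose two standard summands $P$ and $E$ satisfy
$$ \RHom(P,P)=A,\quad \RHom(P,E)=U,\quad \RHom(E,P)=0,\quad \RHom(E,E)=R. $$
Then $K_0(\Gamma)=K_0(A)\oplus\Z[E]$. The Euler form is block triangular and $\chi(E,E)=1$, so $\delta(\Gamma)=\delta(A)$. By fact (2), $\Gamma_k$ is smooth.

Let $V$ be the degree zero term of the minimal complex of $U$. That complex lies in degrees at most zero, so there is a chain map $V\to U$ which induces an isomorphism $V\otimes_Rk\cong H^0(A_k)$. It defines a morphism $P\to E\otimes_RV^*$. Form the triangle
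\begin{equation}
\label{triangle}
P'\lra P\lra E\otimes_RV^*\lra P'[1],
\end{equation}
and let $A'$ be the derived endomorphism algebra of $P'\oplus E[-1]$. This object generates $\Perf(\Gamma)$, so $A'$ is Morita equivalent to $\Gamma$. Everything now follows except the bound on the amplitude.

The construction commutes with $-\otimes^L_Rk$. To bound the amplitude we may therefore assume that $R=k$ and $V=H^0(A)$. By \eqref{triangle}, $\RHom(P',E)$ is the cone $\overline U$ of $V\to U$. Its cohomology is $H^{<0}(A)$, which lies in degrees $[-m,-1]$. Hence $\RHom(P',E[-1])$ has cohomology in degrees $[-m+1,0]$. Also
$$ \RHom(E[-1],P')=V^*,\qquad \RHom(E[-1],E[-1])=k, $$
both in degree zero.

Since $\RHom(E,P)=0$, we have $\RHom(P',P)=A$. This gives a triangle
$$ \RHom(P',P')\lra A\stackrel{\mu}{\lra}\Hom_k(V,\overline U), $$
where $\mu(a)$ sends $v$ to the class of $va$. It follows that $\RHom(P',P')$ has cohomology in degrees $[-m,0]$, and that its cohomology in degree $-m$ is the kernel of $H^{-m}(\mu)$. This kernel is zero because $1\in V$.
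\end{proof}

\subsection{Passing to ordinary algebras}

\begin{lemma}
\label{smoothlifts}
If $\Lambda$ is a finite $R$-algebra and $\Lambda_k$ is smooth, then $\Lambda$ is smooth.
\end{lemma}

\begin{proof}
Resolve $\Lambda$ by finitely generated projective $\Lambda^e$-modules. The resolution splits over $R$, so it remains exact after tensoring with $k$. A high enough syzygy $\Omega$ is therefore free over $R$, with $\Omega_k$ projective over $\Lambda^e_k$. Every simple $\Lambda^e$-module $L$ is a module over $\Lambda^e_k$, and
$$ \mathrm{Tor}_1^{\Lambda^e}(\Omega,L)=\mathrm{Tor}_1^{\Lambda^e_k}(\Omega_k,L)=0. $$
After completing $R$, the module $\Omega$ has a projective cover, and this vanishing makes the cover an isomorphism. Projectivity of a finitely presented module descends along the faithfully flat map $R\to\widehat R$, so $\Omega$ is projective.
\end{proof}

\begin{corollary}
\label{ordinary}
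Let $A$ be a proper negative dg $R$-algebra such that $A_k$ is smooth and $K_0(A)$ is free of finite rank. Then there is a smooth finite $R$-algebra $\Lambda$ with $\delta(\Lambda)=\delta(A)$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{lower} until the amplitude is zero. The resulting dg algebra is quasi-isomorphic to its cohomology $\Lambda$, which is free over $R$ and lies in degree zero. Now use Lemma~\ref{smoothlifts}.
\end{proof}

\section{Dg algebras $A(w)$}
\label{words}

\subsection{Based algebras and their product}
Let $K$ be a commutative ring and let $e_1,\dots,e_n$ be the standard idempotents of $K^n$. A \emph{based} dg algebra over $K$ is a dg $K$-algebra $A=K^n\oplus J_A$ such that
\begin{itemize}
\item $K^n$ is a unital subalgebra in degree zero,
\item $J_A$ is a nilpotent dg ideal,
\item each $e_iJ_Ae_j$ is a bounded complex of finite free $K$-modules in degrees at most zero.
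\end{itemize}
Morphisms of based dg algebras fix $K^n$ and preserve the ideals. The Cartan matrix $C(A)$ has as its $(i,j)$ entry the Euler characteristic of $e_iAe_j$.

The coproduct over $K^n$ of based dg algebras $A$ and $B$ is the sum of all alternating tensor products of $J_A$ and $J_B$. Let $A*B$ be its quotient by the dg ideal generated by $J_BJ_A$. This is a twisted tensor product in the sense of \cite{Or}. As a complex,
$$ A*B=A\otimes_{K^n}B. $$
Thus $A*B$ is based and $C(A*B)=C(A)C(B)$. The product is associative and functorial, and it commutes with change of $K$.

\subsection{Words}
A \emph{letter} is a triple $\ell=(i,j,a)$ with $1\le i\ne j\le n$ and $a\ge0$. Let $A(\ell)=\Z^n\oplus\Z y$, where $y=e_iye_j$ has degree $-a$ and the differential is zero. For a word $w=\ell_1\cdots\ell_r$ put
$$ A(w)=A(\ell_1)*\cdots*A(\ell_r). $$
The empty word gives $\Z^n$. Explicitly, $A(w)$ is the graded path algebra on arrows $y_1,\dots,y_r$, modulo the relations $y_py_q=0$ for $p>q$.

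Let $[w]\in\St_n(\Z)$ be obtained by replacing each letter $(i,j,a)$ with $x_{ij}^{(-1)^a}$. Then $C(A(w))$ is the image of $[w]$ in $\SL_n(\Z)$.

A permutation $g$ acts on letters by $(i,j,a)\mapsto(gi,gj,a)$. We have $[gw]=g\cdot[w]$. Relabelling the vertices gives an isomorphism of graded algebras
\begin{equation}
\label{relabel}
A(w)\cong A(gw),\qquad e_i\mapsto e_{gi}.
\end{equation}

\begin{prop}
\label{wordsmooth}
For every field $k$, the dg algebra $A(w)\otimes k$ is smooth.
\end{prop}

\begin{proof}
Write $A=A(w)\otimes k$ and $S=k^n$. The paths $y_{p_1}\cdots y_{p_h}$ with $p_1<\dots<p_h$ form a basis of $J_A$, so $J_A=\bigoplus_py_pA$. If $y_p$ ends at $j$, then the kernel of $e_jA\to y_pA$ is the direct sum of the modules $y_qA$ such that $q<p$ and $y_q$ starts at $j$. By induction on $p$, each $y_pA$ has finite projective dimension, and hence so does $S$.

The minimal graded bimodule resolution of $A$ has terms $A\otimes_S\mathrm{Tor}^A_h(S,S)\otimes_SA$, so it is finite. Its total complex shows that $A$ is a perfect dg bimodule.
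\end{proof}

\subsection{Steinberg relations as deformations}

\begin{defined}
A link from a word $w$ to a word $w'$ is a based dg algebra $F$ over $\Z[t]$ together with morphisms
$$ A(w)\lra F|_{t=0},\qquad A(w')\lra F|_{t=1}. $$
As maps of complexes of $\Z^n$-bimodules, both are required to be split injective with contractible cokernel.
\end{defined}

Call two words \emph{equivalent} if they are joined by a chain of links. The substitution $t\mapsto1-t$ reverses a link, so this is an equivalence relation. If $F$ links $w$ to $w'$, then $A(u)[t]*F*A(v)[t]$ links $uwv$ to $uw'v$. Hence the equivalence classes form a monoid $W$ under concatenation. Equivalent words have the same Cartan matrix.

\begin{lemma}
\label{moves}
The following relations hold in $W$.
\begin{enumerate}
\item $(i,j,a)(i,j,a+1)=1$.
\item $(i,j,a)(p,q,b)=(p,q,b)(i,j,a)$ if $j\ne p$ and $i\ne q$.
\item $(i,l,a+b)(j,l,b)(i,j,a)=(i,j,a)(j,l,b)$ if $i,j,l$ are distinct.
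\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $J_F=e_iJ_Fe_j$ have a basis $y,z$ in degrees $-a$ and $-a-1$, with $dz=ty$. At $t=0$ this is the algebra of the left side. At $t=1$ the ideal $J_F$ is contractible.

In (2) the two arrows cannot be composed in either order. The two algebras are therefore isomorphic, and we take the constant family.

For (3), let $J_F$ have a basis
$$ y=e_iye_j,\qquad y'=e_jy'e_l,\qquad z=e_ize_l $$
in degrees $-a$, $-b$ and $-a-b$. Take the zero differential and set $yy'=tz$. No other two basis elements are composable, so the product is associative. At $t=0$ we get the algebra of the left side, and at $t=1$ the algebra of the right side.
\end{proof}

\begin{prop}
\label{connected}
If $[w]=[w']$ in $\St_n(\Z)$, then $w$ and $w'$ are equivalent.
\end{prop}

\begin{proof}
By part (2) of Lemma~\ref{moves}, letters with the same $i$ and $j$ commute in $W$. By part (1) they are invertible, and $(i,j,a)=(i,j,0)^{(-1)^a}$. Thus $W$ is a group. By parts (2) and (3), the elements $(i,j,0)$ satisfy the relations \eqref{st}. The resulting homomorphism $\St_n(\Z)\to W$ sends $[w]$ to the class of $w$.
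\end{proof}

\section{Main theorem}
\label{maintheorem}

\subsection{The base ring}
Let $\widetilde R$ be a principal ideal domain with exactly $r+1$ maximal ideals $\mf p_0,\dots,\mf p_r$, where $r\ge1$. Suppose that each residue field $k_s=\widetilde R/\mf p_s$ is identified with a fixed field $k$. Let $R\subset\widetilde R$ be the subring of elements whose $r+1$ residues agree:
$$ R=\widetilde R\times_{k^{r+1}}k. $$
This is a local domain with maximal ideal $\mf p_0\cap\dots\cap\mf p_r$ and residue field $k$. The ring $\widetilde R$ is a finitely generated $R$-module, so $R$ has dimension one and is noetherian by the Eakin--Nagata theorem.

Milnor's patching theorem \cite[Theorems 2.1 and 2.3]{Mi} takes the following form here. Let $M$ be a finite free $\widetilde R$-module and $N$ a $k$-vector space, and let $\varphi_s\colon N\to M\otimes k_s$ be isomorphisms for $0\le s\le r$. Then
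$$ \{(a,b)\in M\times N\mid a\bmod\mf p_s=\varphi_s(b)\text{ for all }s\} $$
is a finite free $R$-module, and the second projection identifies its fibre over $k$ with $N$.

\begin{theorem}
\label{main}
Let $n\ge3$ and let $G\subset S_n$ be generated by $g_1,\dots,g_r$. Suppose that $C\in\SL_n(\Z)$ commutes with $G$ and has determinant $1$ on each lattice $(\Z^n)^{g_s}$. Then there is a smooth finite $R$-algebra $\Lambda$ such that the sign of $\delta(\Lambda)$ is the determinant of $C$ on $(\Z^n)^G$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{The glued algebra}
Choose a word $w$ with $C(A(w))=C$. By Proposition~\ref{fixed}, $[g_sw]=[w]$ for $1\le s\le r$. By Proposition~\ref{connected}, there are words
$$ w=w_{s,0},\ w_{s,1},\ \dots,\ w_{s,m_s}=g_sw,\qquad m_s\ge1, $$
and links $F_{s,j}$ from $w_{s,j-1}$ to $w_{s,j}$.

Choose $f_s\in\widetilde R$ with residue $1$ at $\mf p_s$ and residue $0$ at the other maximal ideals. Let $F_{s,j}(f_s)$ be the dg $\widetilde R$-algebra obtained from $F_{s,j}$ by $t\mapsto f_s$. Define
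\begin{align*}
\widetilde A&=\big(A(w)\otimes\widetilde R\big)\times\prod_{s=1}^r\prod_{j=1}^{m_s}F_{s,j}(f_s),\\
B&=\big(A(w)\otimes k\big)\times\prod_{s=1}^r\prod_{j=1}^{m_s}\big(A(w_{s,j-1})\otimes k\big).
\end{align*}
The factors of both products are indexed by $I=\{\star\}\cup\{(s,j)\}$, where $\star$ labels the first factor. The vertices of both are indexed by $I\times\{1,\dots,n\}$.

We define injective quasi-isomorphisms of dg algebras
$$ \iota_s\colon B\lra\widetilde A\otimes k_s,\qquad 0\le s\le r. $$
At $\mf p_0$ every link is evaluated at $t=0$. Let $\iota_0$ be the identity on the factor $\star$ and the given map $A(w_{s,j-1})\to F_{s,j}|_{t=0}$ on the factor $(s,j)$.

For $s\ge1$, the links $F_{s,j}$ are evaluated at $t=1$ and all other links at $t=0$. On the factors $(s',j)$ with $s'\ne s$, define $\iota_s$ as we defined $\iota_0$. On the remaining factors, $\iota_s$ is the following cyclic shift.
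\begin{itemize}
\item For $1\le j<m_s$, the factor $(s,j+1)$ of $B$ maps to the factor $(s,j)$ of $\widetilde A\otimes k_s$, by $A(w_{s,j})\to F_{s,j}|_{t=1}$.
\item The factor $(s,1)$ maps to the factor $\star$, by the identity of $A(w)$.
\item The factor $\star$ maps to the factor $(s,m_s)$, by the isomorphism \eqref{relabel} for $g_s$ followed by $A(g_sw)\to F_{s,m_s}|_{t=1}$.
\end{itemize}
Now set
$$ A=\{(a,b)\in\widetilde A\times B\mid a\bmod\mf p_s=\iota_s(b)\text{ for }0\le s\le r\}. $$
This is a dg $R$-algebra concentrated in degrees at most zero.

\begin{prop}
\label{fibre}
The dg algebra $A$ is proper, and the projection to $B$ induces a quasi-isomorphism $A\otimes^L_Rk\to B$. In particular $A$ is negative and $A_k$ is smooth.
\end{prop}

\begin{proof}
The cokernels of the maps $\iota_s$ are bounded acyclic complexes of $k$-vector spaces. Since $\widetilde A$ is free in each degree, they all have the same graded dimension. They are therefore isomorphic to one acyclic complex $N$. Extend each $\iota_s$ to an isomorphism of complexes
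$$ \varphi_s\colon B\oplus N\lra\widetilde A\otimes k_s. $$

Patching along the $\varphi_s$ in each degree gives a bounded complex $A^+$ of finite free $R$-modules with $A^+\otimes_Rk=B\oplus N$. The complex $A$ is the kernel of the surjection $A^+\to N$, so $A\to A^+$ is a quasi-isomorphism. This proves the first sentence. The algebra $B$ lies in degrees at most zero, and it is smooth by Proposition~\ref{wordsmooth}.
\end{proof}

\subsection{The determinant of the Euler form}
For an orbit $O$ of $G$ on $\{1,\dots,n\}$, let $\mathbf 1_O\in\Z^n$ be its indicator vector. These vectors form a basis of $(\Z^n)^G$. Let $h$ be the number of orbits.

\begin{prop}
\label{determinant}
The group $K_0(A)$ is free of rank $h$, and
$$ \delta(A)=|I|^h\Big(\prod_O|O|\Big)\det\big(C\,|\,(\Z^n)^G\big). $$
\end{prop}

\begin{proof}
Each $\iota_s$ permutes the vertex idempotents and respects the nilpotent ideals. Hence $A=S\oplus J$, where $J$ is a nilpotent dg ideal and $S$ consists of the pairs $(a,b)\in A$ whose entries are linear combinations of vertex idempotents. Then $H^0(A)=S\oplus H^0(J)$. By fact (1) of Section~\ref{dg} and lifting of idempotents, $K_0(A)\cong K_0(S)$.

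The ring $S$ is commutative and finitely generated as an $R$-module, so it is semilocal. Therefore $K_0(S)$ has a basis indexed by the primitive idempotents of $S$.

Let $\pi_s$ be the permutation of $I\times\{1,\dots,n\}$ induced by $\iota_s$. Then $\pi_0$ is the identity. For $s\ge1$, the permutation $\pi_s$ acts by
\begin{gather*}
((s,j+1),i)\mapsto((s,j),i),\qquad((s,1),i)\mapsto(\star,i),\\
(\star,i)\mapsto((s,m_s),g_si),
\end{gather*}
and fixes all other vertices. Since $\widetilde R$ is a domain, the idempotents of $S$ correspond to the sets of vertices stable under every $\pi_s$. The displayed formulas show that these are the sets $I\times Y$, where $Y\subset\{1,\dots,n\}$ is stable under $G$. So the primitive idempotents $e_O$ correspond to the sets $I\times O$, and the modules $e_OA$ form a basis of $K_0(A)$.

By Proposition~\ref{fibre}, $\chi(e_OA,e_{O'}A)$ is the Euler characteristic of $e_{O'}Be_O$. Every factor of $B$ has Cartan matrix $C$. Write $C\mathbf 1_O=\sum_{O'}c_{O'O}\mathbf 1_{O'}$. Then
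$$ \chi(e_OA,e_{O'}A)=|I|\sum_{i\in O',\,j\in O}C_{ij}=|I|\,|O'|\,c_{O'O}. $$
Taking determinants gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{fibre} and~\ref{determinant}, the dg algebra $A$ satisfies the hypotheses of Corollary~\ref{ordinary}. That corollary gives a smooth finite $R$-algebra $\Lambda$ with $\delta(\Lambda)=\delta(A)$. Since $C$ restricts to an automorphism of $(\Z^n)^G$, its determinant there is $\pm1$. By Proposition~\ref{determinant} this is the sign of $\delta(\Lambda)$.
\end{proof}

\begin{corollary}
\label{negative}
If $r=2$, there is a smooth finite $R$-algebra $\Lambda$ with $\delta(\Lambda)<0$.
\end{corollary}

\begin{proof}
Take $n=4$, $g_1=(12)(34)$, $g_2=(13)(24)$, and let $C$ be minus the identity matrix. Each $(\Z^4)^{g_s}$ has rank two, so $C$ has determinant $1$ on it. The group $G$ is transitive, so $(\Z^4)^G$ has rank one and $C$ has determinant $-1$ on it.
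\end{proof}

The theorem of the introduction is the case where $\widetilde R$ is the semilocal ring of $\mathbb P^1_k$ at $0$, $1$ and $\infty$. For an arithmetic example, take $\widetilde R=\mathcal O\otimes\Z_{(p)}$, where $\mathcal O$ is the ring of integers of a cubic field in which $p$ splits completely. Then $R=\Z_{(p)}+p\widetilde R$.

\begin{remark}
The ring $S$ above is finite \'etale over $R$, and in Corollary~\ref{negative} it is connected. It splits completely over both the residue field and the fraction field of $R$. The Euler form of either fibre of $\Lambda$ therefore has determinant $(\det C)^{|I|}=1$.

Over a normal domain, a connected finite \'etale algebra remains connected at the generic point. If a proper negative dg algebra $S\oplus J$ with $S$ \'etale, $J$ nilpotent, smooth fibres and $\delta<0$ existed over a normal local domain, then Corollary~\ref{ordinary} applied to its generic fibre would disprove the Cartan determinant conjecture. We do not know whether such an algebra exists.
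\end{remark}

\end{document}
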